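\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\RPS}{\mathcal{R}_{\textnormal{PS}}}
\newcommand{\Unif}{\textnormal{Unif}}
\newcommand{\Bern}{\textnormal{Bern}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Secure Joint Communication and Sensing\\ with Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that senses its environment through the echo of its own signal can also use that echo to protect its messages. For the discrete memoryless model of G\"unl\"u, Bloch, Schaefer, and Yener, the secrecy-distortion region is known for physically-degraded and reversely-physically-degraded channels when the transmitter observes both channel outputs without noise. We determine the region for both classes when the feedback is an arbitrary noisy function of the channel input and the legitimate receiver's observation. One single-letter formula covers both orders of degradation, and it also contains the known results for perfect output feedback. For unrestricted feedback, the formula is an outer bound with an explicit gap and is exact at the maximum sum rate, but an example shows that it is not always achievable. We also obtain exact regions under a less-noisy condition and, for every feedback, when the eavesdropper observes the channel input. A binary example with noisy feedback is solved in closed form.
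\end{abstract}

\section{Introduction}\label{sec:intro}
Joint communication and sensing (JCAS) systems use one waveform to deliver data and to probe the environment. A target that is illuminated for sensing also receives the data, so confidentiality must be designed together with both functions. The echo collected by the transmitter can help. It is correlated with what the legitimate receiver observes, and it can therefore serve as raw material for a secret key. In practice, however, this echo is noisy.

The trade-off between rate and sensing distortion over memoryless channels with generalized feedback was found in \cite{KCK} and extended in \cite{AKWC}. G\"unl\"u, Bloch, Schaefer, and Yener \cite{GBSY,GBSYj} added an eavesdropper from which part of the message must be hidden. Assuming that the transmitter sees both channel outputs without noise, they determined the secrecy-distortion region of physically-degraded and reversely-physically-degraded channels. Their results were extended to transmitter actions in \cite{WGY}. A recent survey \cite{Survey} lists the idealized feedback among the strong assumptions of the model.

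The problem is a version of the wiretap channel \cite{Wyner,CK} with feedback. Ahlswede and Cai \cite{AC} solved both degraded cases for noiseless feedback of the legitimate output, and Dai and Luo \cite{DL} improved their lower bound for general channels. Feedback that is actively encoded by the receiver is studied in \cite{AFJK,HY}. With noisy passive feedback, the legitimate parties no longer share a sequence, and reconciling their observations takes rate away from the messages. The closest work on this case is by Bassi, Piantanida, and Shamai \cite{BPS}. They give a general lower bound, and their converse applies when the feedback is a source that is independent of the channel; see also \cite{KDW,PER}. To our knowledge, the secrecy capacity of a general degraded wiretap channel whose output is fed back through a noisy channel has not been determined, even without sensing.

Our main result, Theorem~\ref{th:main}, gives the exact secrecy-distortion region for both orders of degradation and for a class of feedback that includes every noisy version of the channel input and the legitimate receiver's observation. The class also includes perfect output feedback, so Theorems 1--4 of \cite{GBSY} are special cases. Theorem~\ref{th:ln} replaces degradedness by a less-noisy condition. Three further results hold for \emph{every} feedback: a bound on the gap to the formula (Theorem~\ref{th:main}(b)), the exact region at maximum sum rate (Corollary~\ref{cor:face}), and the entire region when the eavesdropper observes the input (Theorem~\ref{th:input}). We do not determine the region of every degraded channel with every feedback. Section~\ref{sec:counter} shows that our formula is false in that generality.

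The main new step is a converse in which the same auxiliary random variables account for the secrecy rate and for the cost of reconciliation. It combines the identity used by Csisz\'ar and K\"orner \cite{CK} with a choice of auxiliary variable in the manner of the converse for strictly causal state communication by Choudhuri, Kim, and Mitra \cite{CKM}. The achievability proof uses the output statistics of random binning (OSRB) method \cite{OSRB} and rate-limited key agreement \cite{CN}. As in \cite{KDW,PER}, the reconciliation message is itself counted as secret randomness when the channel allows it. This removes a penalty term that appears in \cite{BPS}.

\section{Problem Definition}\label{sec:model}
We use the model of \cite{GBSY} without its restriction on the feedback. All alphabets are finite and logarithms are to base $2$. The states $(S_{1,i},S_{2,i})$ are independent and identically distributed (i.i.d.) according to $P_{S_1S_2}$, and the channel $P_{Y_1Y_2Z|S_1S_2X}$ is memoryless. The legitimate receiver and the eavesdropper observe, respectively,
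\begin{align}
B=(Y_1,S_1),\qquad E=(Y_2,S_2).
\end{align}
The transmitter has a uniform message $M=(M_1,M_2)\in\mathcal M_1\times\mathcal M_2$ and independent private randomness $W$, and it sends $X_i=\Enc_i(M,W,Z^{i-1})$. Given $X_i$, the triple $(B_i,E_i,Z_i)$ is independent of $(M,W)$ and of all earlier channel uses. The receiver outputs $\widehat M=\Dec(B^n)$, and the transmitter outputs state estimates $\widehat S_j^n=\Est_j(X^n,Z^n)$ for $j=1,2$.

\begin{definition}\label{def:region}
A nonnegative tuple $(R_1,R_2,D_1,D_2)$ is \emph{achievable} if for every $\delta>0$ there is a code of some length $n$ with
\begin{align}
&\tfrac1n\log|\mathcal M_j|\ge R_j-\delta,\quad j=1,2 &&\text{(rates)}\\
&\Pr[\widehat M\ne M]\le\delta &&\text{(reliability)}\\
&I(M_2;E^n)\le\delta &&\text{(strong secrecy)}\\
&\tfrac1n\textstyle\sum_{i=1}^n\mathbb E[d_j(S_{j,i},\widehat S_{j,i})]\le D_j+\delta,\quad j=1,2 &&\text{(distortions)}
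\end{align}
where $d_1,d_2$ are nonnegative distortion metrics. The set $\RPS$ of achievable tuples, which is closed, is the \emph{secrecy-distortion region} under partial secrecy. \hfill$\lozenge$
\end{definition}

The problem statement in \cite{GBSY} does not list $W$, but the achievability proof there uses a stochastic encoder. Our converse results also apply to deterministic encoders. Since there are finitely many deterministic encoders of each length, we may take $W$ to be finite-valued.

The least expected distortion that can be attained from $(X,Z)$ when $X=x$ is
\begin{align}
c_j(x)=\sum_z\min_{\hat s}\sum_sP_{S_jZ|X}(s,z|x)\,d_j(s,\hat s).\label{eq:cost}
\end{align}
We call the minimizing $\hat s$ the per-letter estimator \cite{KCK,AKWC}.

\begin{definition}\label{def:degraded}
A JCAS channel is \emph{physically-degraded} if $X-B-E$ form a Markov chain for every $P_X$. It is \emph{reversely-physically-degraded} if $X-E-B$ form a Markov chain for every $P_X$. \hfill$\lozenge$
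\end{definition}

This is the definition used in \cite{GBSY}. It places no condition on $Z$. We next define the feedback for which we obtain the entire region of these channels.

\begin{definition}\label{def:regular}
The feedback is \emph{regular} if, for each $x\in\mathcal X$, at least one of the following holds conditioned on $X=x$:
\begin{itemize}
\item[(F1)] $Z-B-E$ form a Markov chain;
\item[(F2)] $Z=(Z_1,Z_2)$, where $Z_1$ is a function of $B$ and $Z_2-(Z_1,E)-B$ form a Markov chain;
\item[(F3)] $E$ is a function of $Z$, and all values of $E$ except at most one determine $B$. \hfill$\lozenge$
\end{itemize}
\end{definition}

Condition (F1) is the main case. It says that $Z$ is the output of an arbitrary channel $P_{Z|XY_1S_1}$. It also holds for any radar echo $P_{Z|XS_1S_2}$ with independent noise if the legitimate receiver knows both states. Condition (F2) allows a noiseless, possibly partial, echo from the legitimate receiver together with a noisy echo from the eavesdropper. Perfect output feedback $Z=(Y_1,Y_2)$ satisfies (F2). Condition (F3) describes an eavesdropper of erasure type whose observation is fed back, and it leaves the rest of $Z$ unrestricted.

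\begin{remark}
The performance of a code depends on the channel only through $P_{BZ|X}$ and $P_{EZ|X}$. Each result below therefore also applies to any channel that shares these two marginals with a channel satisfying its hypotheses.
\end{remark}

\section{Bounds for JCAS with Partial Secrecy and Noisy Feedback}\label{sec:partial}
Throughout, $T$ and $V$ are finite auxiliary random variables, and the joint distribution is
\begin{align}
P_X\,P_{S_1S_2}\,P_{Y_1Y_2Z|S_1S_2X}\,P_{TV|XZ}.\label{eq:joint}
\end{align}
Thus $(T,V)-(X,Z)-(B,E)$ form a Markov chain, and $I(X;B)=I(X;Y_1|S_1)$. Let $[a]^+=\max\{a,0\}$. We write $\Delta(A|A')=I(A;B|A')-I(A;E|A')$ for the advantage of the legitimate receiver. It obeys the chain rule, and
\begin{align}
\Delta(A|A')=H(A|E,A')-H(A|B,A')=I(A;B|E,A')-I(A;E|B,A').\label{eq:Delta}
\end{align}
The following two bounds hold for every channel and every feedback. They are proved in Section~\ref{sec:proofs}.

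\begin{proposition}[Inner Bound]\label{prop:inner}
The region $\RPS$ contains every nonnegative tuple that satisfies, for some $P_X$ and $P_{TV|XZ}$,
\begin{align}
R_1+R_2&\le I(X;B)-I(T,V;Z|X,B)\label{eq:sum}\\
R_2&\le\max\{0,\ \Delta(X,T,V),\ \Delta(V|X,T)\}\label{eq:innerR2}\\
D_j&\ge\mathbb E[c_j(X)],\qquad j=1,2.\label{eq:dist}
\end{align}
\end{proposition}

\begin{proposition}[Outer Bound]\label{prop:outer}
Every tuple in $\RPS$ satisfies (\ref{eq:sum}), (\ref{eq:dist}), and
\begin{align}
R_2\le\Delta(V|T)\label{eq:outerR2}
\end{align}
for some $P_X$ and $P_{TV|XZ}$ with $|\mathcal T|,|\mathcal V|\le|\mathcal X||\mathcal Z|+1$.
\end{proposition}

The term $I(T,V;Z|X,B)$ is the rate needed to describe a quantized version $(T,V)$ of the feedback to the legitimate receiver. The outer bound shows that no code avoids this cost. We now state the main result.

\begin{theorem}[Degraded Channels]\label{th:main}
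Consider a physically-degraded or reversely-physically-degraded JCAS channel. Let $\mathcal R^\star$ be the union over all $P_X$ and $P_{V|XZ}$ of the nonnegative tuples that satisfy (\ref{eq:dist}) and
\begin{align}
R_1+R_2&\le I(X;Y_1|S_1)-I(V;Z|X,Y_1,S_1)\label{eq:starsum}\\
R_2&\le I(X,V;Y_1,S_1|Y_2,S_2).\label{eq:starR2}
\end{align}
It suffices to take $|\mathcal V|\le|\mathcal Z|+1$.
\begin{itemize}
\item[(a)] If the feedback is regular, then $\RPS=\mathcal R^\star$.
\item[(b)] For every feedback, $\RPS\subseteq\mathcal R^\star$. Moreover, if $(R_1,R_2,D_1,D_2)$ satisfies (\ref{eq:dist}), (\ref{eq:starsum}), and (\ref{eq:starR2}) for given $P_X$ and $P_{V|XZ}$, then $(R_1,[R_2-\gamma]^+,D_1,D_2)\in\RPS$, where
\begin{align}
\gamma=I(V;E|X,B)\le\min\{I(Z;E|X,B),\ I(V;Z|X,B)\}.\label{eq:gamma}
\end{align}
\end{itemize}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
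We begin with (b). By (\ref{eq:Delta}),
\begin{align*}
\Delta(V|T)\le I(V;B|E,T)\le I(X,T,V;B|E).
\end{align*}
Renaming $(T,V)$ as $V$ in Proposition~\ref{prop:outer} gives $\RPS\subseteq\mathcal R^\star$.

Now fix $P_X$ and $P_{V|XZ}$. By (\ref{eq:Delta}), $\Delta(V|X)=I(V;B|X,E)-\gamma$. For a physically-degraded channel we have $\Delta(X)=I(X;B|E)$, and hence
\begin{align*}
\Delta(X,V)=I(X,V;B|E)-\gamma.
\end{align*}
For a reversely-physically-degraded channel we have $I(X;B|E)=0$, and hence
\begin{align*}
\Delta(V|X)=I(X,V;B|E)-\gamma.
\end{align*}
In both cases, Proposition~\ref{prop:inner} with constant $T$ shows that $(R_1,[R_2-\gamma]^+,D_1,D_2)$ is achievable. The inequality in (\ref{eq:gamma}) is data processing, since $V-Z-E$ form a Markov chain given $(X,B)$.

For (a), it suffices to replace $V$ by a variable $V'$ that has $\gamma=0$ and does not tighten (\ref{eq:starsum}) or (\ref{eq:starR2}). This can be done for each $x$ separately. We condition on $X=x$, omit it from the notation, and construct $P_{V'|Z}$ with
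\begin{align}
I(V';E|B)=0,\qquad I(V';Z|B)\le I(V;Z|B),\qquad I(V';B|E)\ge I(V;B|E).\label{eq:replace}
\end{align}

Under (F1), take $V'=V$. Then $I(V;E|B)\le I(Z;E|B)=0$.

Under (F2), take $V'=Z_1$. The first two conditions hold because $Z_1$ is a function of $B$. The third holds because $I(V;B|E)\le I(Z;B|E)=I(Z_1;B|E)$.

Under (F3), if $E$ always determines $B$, take $V'$ constant. Otherwise, let $e_0$ be the exceptional value and $\pi=\Pr[E=e_0]$. When $E=e_0$, draw $V'$ from $P_{V|Z}$. When $E\ne e_0$, the feedback determines $B=b$, and we draw $V'$ from $P_{V|BE}(\cdot|b,e_0)$, or from a fixed distribution if $(b,e_0)$ has probability zero. The distribution of $V'$ given $(B,E)$ then depends only on $B$, so $I(V';E|B)=0$. Only the value $e_0$ contributes to $I(V';B|E)$ and to $I(V;B|E)$, so these are equal. Finally, since $E$ is a function of $Z$,
\begin{align*}
I(V';Z|B)=I(V';Z|B,E)=\pi\, I(V;Z|B,E=e_0)\le I(V;Z|B,E)\le I(V;Z|B).
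\end{align*}
This proves (\ref{eq:replace}). The cardinality bound is proved at the end of Section~\ref{sec:outerproof}.
\end{IEEEproof}

\begin{remark}
For $Z=(Y_1,Y_2)$, the proof shows that $V=Y_1$ is optimal. The rate constraints become $R_1+R_2\le I(X;Y_1|S_1)$ and
\begin{align*}
R_2\le H(Y_1,S_1|Y_2,S_2)-H(S_1|Y_1,Y_2,S_2,X).
\end{align*}
The last expression equals $H(Y_1|Y_2,S_2)$ for reversely-physically-degraded channels. These are the regions of \cite[Theorems 1 and 2]{GBSY}, whose auxiliary variable is optimally chosen to be $X$.
\end{remark}

The gap $\gamma$ vanishes when no rate is spent on reconciliation. This determines one face of the region for every feedback. Let $C(D_1,D_2)$ be the maximum of $I(X;B)$ subject to (\ref{eq:dist}), which is the capacity without secrecy \cite{KCK}. For each $x$, form the bipartite graph that joins $z$ and $b$ when $P_{ZB|X}(z,b|x)>0$. Let $Z_0$ be the connected component that contains $(Z,B)$ in the graph of $X$. This is the G\'acs--K\"orner common part \cite{GK} of $Z$ and $B$ given $X$. It is a function of $(X,Z)$ and also of $(X,B)$.

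\begin{corollary}[Maximum Sum Rate]\label{cor:face}
Consider a physically-degraded or reversely-physically-degraded JCAS channel with arbitrary feedback. A nonnegative tuple with $R_1+R_2=C(D_1,D_2)$ is achievable if and only if some $P_X$ satisfies (\ref{eq:dist}), $I(X;B)=C(D_1,D_2)$, and $R_2\le I(X,Z_0;B|E)$.
\end{corollary}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:face}]
Sufficiency follows from Theorem~\ref{th:main}(b) with $V=Z_0$, for which $I(V;Z|X,B)=0$ and hence $\gamma=0$. Conversely, the tuple lies in $\mathcal R^\star$, and (\ref{eq:starsum}) forces $I(X;B)=C(D_1,D_2)$ and $I(V;Z|X,B)=0$. Together with (\ref{eq:joint}), this gives $P_{V|XZ}(\cdot|x,z)=P_{V|XB}(\cdot|x,b)$ whenever $(x,z,b)$ has positive probability. Thus $P_{V|XZ}$ is constant on connected components, so $V-(X,Z_0)-(B,E)$ form a Markov chain and $I(X,V;B|E)\le I(X,Z_0;B|E)$.
\end{IEEEproof}

We next weaken physical degradedness by comparing the two receivers as outputs of channels whose input is $(X,Z)$.

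\begin{definition}\label{def:ln}
A JCAS channel is \emph{less noisy} if $I(A;B)\ge I(A;E)$ for every finite $A$ and every distribution $P_{AXZ}P_{BE|XZ}$ supported on pairs $(x,z)$ with $P_{Z|X}(z|x)>0$. \hfill$\lozenge$
\end{definition}

Every physically-degraded channel that satisfies (F1) for all $x$ is less noisy, because $(X,Z)-B-E$ then form a Markov chain. For constant $Z$, this is the usual less-noisy order.

\begin{theorem}[Less-noisy Channels]\label{th:ln}
For a less-noisy JCAS channel, $\RPS$ is the union over all $P_X$ and $P_{V|XZ}$, with $|\mathcal V|\le|\mathcal Z|+1$, of the nonnegative tuples that satisfy (\ref{eq:dist}), (\ref{eq:starsum}), and
\begin{align}
R_2\le I(X,V;Y_1,S_1)-I(X,V;Y_2,S_2).
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:ln}]
Achievability is Proposition~\ref{prop:inner} with constant $T$. For the converse, take $(T,V)$ from Proposition~\ref{prop:outer}. Definition~\ref{def:ln} gives $\Delta(T)\ge0$. Applied with $A=X$ conditioned on each value of $(T,V)$, it also gives $\Delta(X|T,V)\ge0$. Therefore
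\begin{align*}
R_2\le\Delta(V|T)\le\Delta(T)+\Delta(V|T)+\Delta(X|T,V)=\Delta(X,T,V),
\end{align*}
and we rename $(T,V)$ as $V$.
\end{IEEEproof}

For an eavesdropper that learns the input, no assumption on the feedback is needed.

\begin{theorem}[Input Known to the Eavesdropper]\label{th:input}
Suppose that $X$ is a function of $(Y_2,S_2)$. For every feedback, $\RPS$ is the union over all $P_X$ and $P_{TV|XZ}$, with $|\mathcal T|,|\mathcal V|\le|\mathcal Z|+1$, of the nonnegative tuples that satisfy (\ref{eq:sum}), (\ref{eq:dist}), and
\begin{align}
R_2\le I(V;Y_1,S_1|X,T)-I(V;Y_2,S_2|X,T).
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:input}]
Achievability is Proposition~\ref{prop:inner}. The converse follows from Proposition~\ref{prop:outer} and
\begin{align*}
\Delta(V|T)=H(V|E,T)-H(V|B,T)\le H(V|X,E,T)-H(V|X,B,T)=\Delta(V|X,T),
\end{align*}
where we used that $X$ is a function of $E$.
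\end{IEEEproof}

\section{Bounds for JCAS with a Single Secure Message}\label{sec:single}
Suppose that the whole message must be secret, and let $C_{\rm s}(D_1,D_2)$ be the largest achievable rate at feasible distortions $(D_1,D_2)$. A message $M_1$ can always be absorbed into $W$, so this problem is the section $R_1=0$ of $\RPS$. Theorem~\ref{th:main} and Corollary~\ref{cor:face} give the following.

\begin{corollary}\label{cor:single}
For a physically-degraded or reversely-physically-degraded JCAS channel with regular feedback,
\begin{align}
C_{\rm s}(D_1,D_2)=\max\ \min\big\{I(X;B)-I(V;Z|X,B),\quad I(X,V;B|E)\big\},\label{eq:Cs}
\end{align}
where the maximum is over all $P_{V|XZ}$ and all $P_X$ that satisfy (\ref{eq:dist}). For arbitrary feedback, $C_{\rm s}(D_1,D_2)=C(D_1,D_2)$ if and only if some $P_X$ that attains $C(D_1,D_2)$ has $I(X;B)\le I(X,Z_0;B|E)$.
\end{corollary}

With constant states, (\ref{eq:Cs}) is the secrecy capacity of a degraded wiretap channel, in either order, whose output is fed back through an arbitrary noisy channel. It reduces to the result of \cite{Wyner} for constant $Z$, to that of \cite{AC} for $Z=Y_1$, and to \cite[Theorems 3 and 4]{GBSY} for $Z=(Y_1,Y_2)$ with general states.

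For a single message without sensing, the branch $\Delta(V|X,T)$ of Proposition~\ref{prop:inner} is the second lower bound of \cite[Theorem 1]{BPS}. The first lower bound there, evaluated with constant public layers and no channel prefix, subtracts $I(V;Z|X,B)$ from both $I(X;B)$ and $\Delta(X,V)$. Proposition~\ref{prop:inner} shows that the second subtraction is unnecessary, and Proposition~\ref{prop:outer} shows that the first cannot be avoided.

\section{Binary JCAS Channel Examples}\label{sec:examples}
\subsection{Multiplicative Bernoulli States with Noisy Feedback}
Consider the binary channel $Y_j=S_j\cdot X$ of \cite[Section V]{GBSY} with Hamming distortions and
\begin{align}
P_{S_1S_2}(0,0)=P_{S_1S_2}(1,0)=1-q,\qquad P_{S_1S_2}(1,1)=2q-1
\end{align}
for $q\in[1/2,1)$. This is the case $\alpha=2-1/q$ in the notation of \cite{GBSY}, and the channel is physically-degraded. We let the feedback be $Z=(Z_1,Y_2)$ with $Z_1=Y_1\oplus N$, where $N\sim\Bern(\nu)$ is independent noise and $\nu\le1/2$. Let $H_b$ be the binary entropy function and $\beta*\nu=\beta(1-\nu)+(1-\beta)\nu$.

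\begin{lemma}\label{lem:example}
For this channel, $\RPS$ is the union over $p\in[0,1]$ and $\beta\in[0,1/2]$ of the nonnegative tuples with
\begin{align}
R_1+R_2&\le qH_b(p)-2p(1-q)\big(H_b(\beta*\nu)-H_b(\beta)\big)\\
R_2&\le(1-q)H_b(p)+2p(1-q)\big(1-H_b(\beta*\nu)\big)\\
D_1&\ge(1-q)(1-p+2p\nu)\\
D_2&\ge(1-p)\min\{2q-1,\ 2-2q\}.
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:example}]
If $X=0$, then $Z$ is independent of $(B,E)$, so (F1) holds. If $X=1$, then $Z$ reveals $S_2$, and $S_2=1$ implies $S_1=1$, so (F3) holds. Thus Theorem~\ref{th:main}(a) applies. For $X\sim\Bern(p)$, we have $I(X;B)=qH_b(p)$ and $I(X;E)=(2q-1)H_b(p)$, so $I(X;B|E)=(1-q)H_b(p)$. The distortion bounds follow from (\ref{eq:cost}).

The event $\mathcal A=\{X=1,S_2=0\}$ has probability $2p(1-q)$. For every $V$,
\begin{align}
I(V;B|X,E)&=\Pr[\mathcal A]\,I(V;S_1|\mathcal A),\label{eq:ex1}\\
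I(V;Z|X,B)&\ge\Pr[\mathcal A]\,I(V;Z_1|S_1,\mathcal A).\label{eq:ex2}
\end{align}
Given $\mathcal A$, the bits $S_1$ and $Z_1$ are uniform and differ with probability $\nu$, and $V-Z_1-S_1$ form a Markov chain. Choose $\beta\in[0,1/2]$ with $H(Z_1|V,\mathcal A)=H_b(\beta)$. Mrs.\ Gerber's lemma \cite{MGL} states that then $H(S_1|V,\mathcal A)\ge H_b(\beta*\nu)$. Hence $I(V;S_1|\mathcal A)\le1-H_b(\beta*\nu)$ and
\begin{align*}
I(V;Z_1|S_1,\mathcal A)=H(S_1|V,\mathcal A)-H(Z_1|V,\mathcal A)\ge H_b(\beta*\nu)-H_b(\beta).
\end{align*}
These two bounds and (\ref{eq:ex2}) hold with equality for the following choice. Let $V$ be constant if $X=0$. On $\mathcal A$, let $V$ be $Z_1$ flipped with probability $\beta$. If $Y_2=1$, let $V$ be $1$ flipped with probability $\beta*\nu$.
\end{IEEEproof}

For $\nu=0$ and $R_1=0$, Lemma~\ref{lem:example} agrees with \cite[Lemma 1]{GBSY}. Any $\nu>0$ creates a trade-off that is absent under perfect feedback. For example, take $q=3/4$ and $p=1/2$. With $\nu=0$, the pair $(R_1+R_2,R_2)=(0.75,0.5)$ is achievable. With $\nu=0.05$, the corner point moves from $(0.75,0.25)$ at $\beta=1/2$ to approximately $(0.678,0.428)$ at $\beta=0$.

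\subsection{A Feedback for Which the Formula Fails}\label{sec:counter}
Theorem~\ref{th:main}(a) is false without an assumption on the feedback. Let $X\in\{0,1\}^2$, let $S_1,S_2$ be independent uniform bits, and set $Y_j=(X,S_j)$ and $Z=S_1\oplus S_2$. Take the distortion constraints to be inactive. This channel is degraded in both orders, and $Z$ is a function of $(Y_1,Y_2)$. For uniform $X$ and $V=Z$,
\begin{align*}
I(X;B)=2,\qquad I(V;Z|X,B)=1,\qquad I(X,V;B|E)=1,
\end{align*}
so $\mathcal R^\star$ contains $(R_1,R_2)=(0,1)$. However, Theorem~\ref{th:input} shows that every achievable tuple has $R_2\le I(V;B|X,T)\le I(Z;B|X)=0$.

\section{Proofs for Propositions~\ref{prop:inner} and \ref{prop:outer}}\label{sec:proofs}
\subsection{Inner Bound}
Let $\|\cdot\|$ denote total variation distance. A \emph{binning of rate $R$} assigns to each sequence an independent uniform string of $nR$ bits. We ignore rounding, which changes rates by $O(1/n)$. A quantity is \emph{negligible} if it decays exponentially in $n$. We use the following standard facts \cite{SW,OSRB}, with a proof for completeness.

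\begin{lemma}\label{lem:bin}
Let $(A^n,U^n)$ be i.i.d.\ on finite alphabets, and let $\psi$ be a binning of $A^n$ of rate $R$.
\begin{itemize}
\item[(a)] Let $\phi$ be a function of $A^n$, chosen independently of $\psi$, with at most $2^{nR'}$ values. If $R+R'<H(A|U)$, then $\mathbb E\|P_{\psi(A^n)\phi(A^n)U^n}-\Unif\times P_{\phi(A^n)U^n}\|$ is negligible.
\item[(b)] If $R>H(A|U)$, then $A^n$ can be recovered from $(\psi(A^n),U^n)$ with negligible expected error probability.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Write $h=H(A|U)$. For (a), choose $0<\tau<h-R-R'$ and discard the pairs with $P(a^n|u^n)>2^{-n(h-\tau)}$. By Hoeffding's inequality, they have negligible probability. Fix $u^n$, $\phi$, a value $f$ of $\phi$, and a value $k$ of $\psi$. The retained conditional probability of $\{\phi=f,\psi=k\}$ is a sum of independent terms. Its mean is $2^{-nR}$ times the retained conditional probability of $\{\phi=f\}$, and its variance is at most $2^{-nR}2^{-n(h-\tau)}P(f|u^n)$. Since $\sum_f\sqrt{P(f|u^n)}\le2^{nR'/2}$, the expected absolute deviations sum over $(f,k)$ to at most $2^{n(R+R'-h+\tau)/2}$.

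For (b), choose $0<\tau<R-h$ and search the bin among the at most $2^{n(h+\tau)}$ sequences with $P(a^n|u^n)\ge2^{-n(h+\tau)}$. The true sequence is missing from this list with negligible probability. Another listed sequence shares its bin with probability at most $2^{n(h+\tau-R)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:inner}]
If $R_2=0$, the claim is the result without secrecy \cite{KCK}: any $R_1\le I(X;B)$ is achievable together with (\ref{eq:dist}). Assume that $R_2>0$ and fix $0<\epsilon<R_2/7$. There are two modes.
\begin{itemize}
\item In Mode I, $R_2\le\Delta(X,T,V)$. We merge $T$ into $V$, take $T$ constant, and omit the variables $F_{\rm t},J_{\rm t},\Pi$ below.
\item In Mode II, $R_2\le\Delta(V|X,T)$.
\end{itemize}

\textbf{Protocol A} (source model): Let all sequences be i.i.d.\ according to (\ref{eq:joint}). Define the following indices by independent binnings:
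\begin{center}
\begin{tabular}{cll}
Index & Sequence & Rate\\\hline
$F_{\rm x}$ & $X^n$ & $H(X|B)+\epsilon$\\
$L$ & $X^n$ & $I(X;B)-2\epsilon$\\
$F_{\rm t}$ & $T^n$ & $[H(T|X,Z)-\epsilon]^+$\\
$J_{\rm t}$ & $T^n$ & $I(T;Z|X,B)+2\epsilon$\\
$F_{\rm v}$ & $(X^n,V^n)$ & $[H(V|X,T,Z)-\epsilon]^+$\\
$J_{\rm v}$ & $(X^n,V^n)$ & $I(V;Z|X,T,B)+2\epsilon$\\
$K$ & $(X^n,V^n)$ & $R_2-7\epsilon$
\end{tabular}
\end{center}
The index $F=(F_{\rm x},F_{\rm t},F_{\rm v})$ will be public, $L$ will be the payload of a block, $(J_{\rm t},J_{\rm v})$ will be the reconciliation message, and $K$ will be the key. By the Markov chain $(T,V)-(X,Z)-B$, the rate of $(F_{\rm t},J_{\rm t})$ exceeds $H(T|X,B)$ by an amount in $[\epsilon,2\epsilon]$. The rate of $(F_{\rm v},J_{\rm v})$ exceeds $H(V|X,T,B)$ by an amount in the same interval. Define an enlarged view of the eavesdropper by
\begin{align*}
G=(E^n,F)\ \text{ in Mode I},\qquad G=(E^n,F,X^n,T^n,L,J_{\rm t})\ \text{ in Mode II}.
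\end{align*}
The following properties hold up to negligible expected error.
\begin{itemize}
\item[(A1)] $L$ is uniform and independent of $F_{\rm x}$. The index $F_{\rm t}$ is uniform and independent of $(X^n,Z^n)$. The index $F_{\rm v}$ is uniform and independent of $(X^n,T^n,Z^n)$. Each statement follows from Lemma~\ref{lem:bin}(a), or is trivial when the rate is zero.
\item[(A2)] $X^n$, and hence $L$, can be recovered from $(B^n,F)$. Given also $(J_{\rm t},J_{\rm v})$, one can then recover $T^n$, $V^n$, and $K$, in this order. This follows from Lemma~\ref{lem:bin}(b).
\item[(A3)] $(J_{\rm v},K)$ is uniform and independent of $G$.
\item[(A4)] $\frac1n\sum_ic_j(X_i)\le\mathbb E[c_j(X)]+\epsilon$ for $j=1,2$, by Hoeffding's inequality.
\end{itemize}
To prove (A3), apply Lemma~\ref{lem:bin}(a) with $A=(X,V)$ and $\psi=(J_{\rm v},K)$. In Mode I, take $U=E$ and $\phi=(F_{\rm x},F_{\rm v})$. By (\ref{eq:Delta}), the total rate is at most
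\begin{align*}
H(X,V|B)+R_2-4\epsilon<H(X,V|E).
\end{align*}
In Mode II, take $U=(E,X,T)$ and $\phi=F_{\rm v}$. The total rate is at most
\begin{align*}
H(V|X,T,B)+R_2-5\epsilon<H(V|X,T,E),
\end{align*}
and the other components of $G$ are functions of $(X^n,T^n)$. We now fix binnings for which the sum of all the errors in (A1)--(A4) is negligible.

\textbf{Protocol B} (one channel block): All parties share $F_{\rm x}\sim P_{F_{\rm x}}$ and uniform $F_{\rm t},F_{\rm v}$, mutually independent. Given a payload $L$, the transmitter draws $X^n$ from $P_{X^n|LF_{\rm x}}$ and sends it. After observing $Z^n$, it draws $T^n$ from $P_{T^n|X^nZ^nF_{\rm t}}$ and $V^n$ from $P_{V^n|X^nT^nZ^nF_{\rm v}}$, and it computes $J_{\rm t}$, $J_{\rm v}$, and $K$. These conditional distributions are those of Protocol A, chosen arbitrarily where undefined. The distribution in Protocol A factors as
\begin{align*}
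P_{LF_{\rm x}}\,P_{X^n|LF_{\rm x}}\,P_{B^nE^nZ^n|X^n}\,P_{F_{\rm t}|X^nZ^n}\,P_{T^n|X^nZ^nF_{\rm t}}\,P_{F_{\rm v}|X^nT^nZ^n}\,P_{V^n|X^nT^nZ^nF_{\rm v}}.
\end{align*}
Protocol B with a uniform payload independent of $F$ is obtained by replacing the sixth and fourth factors by uniform distributions and the first by $\Unif\times P_{F_{\rm x}}$. Make these replacements in this order. By (A1), each changes the distribution negligibly. Hence there is a negligible $\eta$ such that, in Protocol B with such a payload,
\begin{itemize}
\item[(B1)] the recovery of $L$ and $K$ in (A2) and the inequalities in (A4) all succeed with probability at least $1-\eta$;
\item[(B2)] $\|P_{GJ_{\rm v}K}-P_G\times\Unif\|\le\eta$.
\end{itemize}

\textbf{Chaining}: Run Protocol B in blocks $k=1,\dots,\ell$ with independent public indices $F(k)$. The first payload is private uniform randomness. For $k\ge2$, the payload is
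\begin{align}
L(k)=\big(J_{\rm t}(k-1)\oplus\Pi(k),\ J_{\rm v}(k-1),\ M_2(k)\oplus K(k-1),\ M_1(k),\ W(k)\big).\label{eq:payload}
\end{align}
Here $M_1(k)$ and $M_2(k)$ are independent uniform message blocks of rates $R_1$ and $R_2-7\epsilon$, the string $\Pi(k)$ is fresh public uniform randomness, and $W(k)$ is fresh private uniform filler. By (\ref{eq:sum}), the first four components have total rate at most $I(X;B)-3\epsilon$, so they fit into the payload.

Let $M_2=(M_2(2),\dots,M_2(\ell))$ and $\Gamma_k=(G(1),\dots,G(k),\Pi(2),\dots,\Pi(k))$. We claim that, for some distributions $Q_k$,
\begin{align}
\big\|P_{M_2\Gamma_kJ_{\rm v}(k)K(k)}-P_{M_2}\times Q_k\times\Unif\big\|\le k\eta.\label{eq:induct}
\end{align}
For $k=1$, this is (B2). Block $k+1$ is generated from $(M_2,\Gamma_k,J_{\rm v}(k),K(k))$ and fresh randomness, which includes $M_1(k+1)$. We may therefore assume that these variables have exactly the product distribution in (\ref{eq:induct}), at a cost of $k\eta$. Under that distribution, (\ref{eq:payload}) shows that $L(k+1)$ is uniform and independent of $(M_2,\Gamma_k)$. Hence $(G(k+1),J_{\rm v}(k+1),K(k+1))$ is independent of $(M_2,\Gamma_k)$ and satisfies (B2). In Mode II, $\Pi(k+1)$ is determined by $J_{\rm t}(k)$ and $L(k+1)$, so it is a function of $(G(k),G(k+1))$. This proves (\ref{eq:induct}) for $k+1$.

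The same argument shows that the distribution of block $k$ is within $(k-1)\eta$ of Protocol B with a uniform payload. Thus (B1) succeeds in all blocks with probability at least $1-\ell^2\eta$. In that event, the receiver decodes every $L(k)$, reads $M_1(k)$ and the reconciliation message of block $k-1$, recovers $K(k-1)$, and decrypts $M_2(k)$.

\textbf{Secrecy and derandomization}: Let $\Omega$ collect all $F(k)$ and $\Pi(k)$. The pair $(E^{n\ell},\Omega)$ is a function of $\Gamma_\ell$. By (\ref{eq:induct}), the joint distribution of $M_2$ and $(E^{n\ell},\Omega)$ is within $\theta=2\ell\eta$ of the product of its marginals. We can therefore couple $M_2$ with a uniform $M_2'$ that is independent of $(E^{n\ell},\Omega)$ and satisfies $\Pr[M_2'\ne M_2]\le\theta$. For large $n$, Fano's inequality gives
\begin{align*}
I(M_2;E^{n\ell}|\Omega)\le I(M_2;E^{n\ell},\Omega)\le H(M_2'|M_2)\le H_b(\theta)+\theta n\ell R_2,
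\end{align*}
which is negligible. Since $\Omega$ is independent of the messages, the private randomness, and the channel noise, each value of $\Omega$ defines a code in the sense of Section~\ref{sec:model}. By averaging, for some value both the leakage and the probability that (B1) fails in some block are negligible.

With the per-letter estimators, the expected distortion at time $i$ is $\mathbb E[c_j(X_i)]$. The average distortions are thus at most $D_j+\epsilon+o(1)$, and the rates are $\frac{\ell-1}{\ell}(R_1,R_2-7\epsilon)$. Letting $n\to\infty$, then $\ell\to\infty$ and $\epsilon\to0$, completes the proof.
\end{IEEEproof}

\subsection{Outer Bound}\label{sec:outerproof}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:outer}]
Consider a code that satisfies Definition~\ref{def:region} for some $\delta<1/2$. Fano's inequality gives $H(M|B^n)\le H_b(\delta)+\delta H(M)$. Since $I(M;B^n)\le n\log(|\mathcal Y_1||\mathcal S_1|)$, it follows that $H(M|B^n)\le n\epsilon_\delta$, where $\epsilon_\delta$ does not depend on $n$ and tends to $0$ with $\delta$. Define
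\begin{align}
A_i=(M,W,Z^{i-1},E^{i-1}),\qquad U_i=(A_i,B_{i+1}^n),\qquad T_i=(E^{i-1},B_{i+1}^n).
\end{align}
Then $X_i$ is a function of $A_i$, and $(T_i,M_2)$ is a function of $U_i$. We have the Markov chains
\begin{align}
&A_i-X_i-(B_i,E_i,Z_i),\label{eq:mc1}\\
&(U_i,X^n,Z^n)-(X_i,Z_i)-(B_i,E_i).\label{eq:mc2}
\end{align}
The first is the memorylessness of the channel. For the second, given $(A_i,Z_i)$, the pair $(B_i,E_i)$ has distribution $P_{BE|XZ}(\cdot|X_i,Z_i)$, and all later channel uses are generated from $(M,W,Z^i)$ and fresh channel noise.

\textbf{Bound on $R_2$}: By secrecy and Fano's inequality,
\begin{align}
n(R_2-\delta)-\delta-n\epsilon_\delta&\le H(M_2|E^n)-H(M_2|B^n)\nonumber\\
&=\sum_{i=1}^n\big(H(M_2|E^i,B_{i+1}^n)-H(M_2|E^{i-1},B_i^n)\big)\nonumber\\
&=\sum_{i=1}^n\big(I(M_2;B_i|T_i)-I(M_2;E_i|T_i)\big).\label{eq:convR2}
\end{align}

\textbf{Bound on $R_1+R_2$}: Let $\Phi_i=I(A_{i+1};B_{i+1}^n)$ for $0\le i\le n$. Then $\Phi_n=0$ and $\Phi_0\ge I(M;B^n)$. Since $A_{i+1}$ contains $(A_i,Z_i)$, the chain rule gives
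\begin{align*}
\Phi_{i-1}&=I(A_i;B_{i+1}^n)+I(A_i;B_i|B_{i+1}^n),\\
\Phi_i&\ge I(A_i;B_{i+1}^n)+I(Z_i;B_{i+1}^n|A_i).
\end{align*}
Therefore
\begin{align*}
\Phi_{i-1}-\Phi_i&\le I(U_i;B_i)-I(Z_i;B_{i+1}^n|A_i)\\
&\overset{(a)}{=}I(X_i;B_i)+I(U_i;B_i|X_i)-I(U_i;Z_i|X_i)\\
&\overset{(b)}{=}I(X_i;B_i)-I(U_i;Z_i|X_i,B_i)\\
&\overset{(c)}{\le}I(X_i;B_i)-I(T_i,M_2;Z_i|X_i,B_i)
\end{align*}
where $(a)$ uses (\ref{eq:mc1}) and the fact that $X_i$ is a function of $A_i$, $(b)$ uses (\ref{eq:mc2}), and $(c)$ holds because $(T_i,M_2)$ is a function of $U_i$. Summing over $i$ gives
\begin{align}
n(R_1+R_2-2\delta-\epsilon_\delta)\le\sum_{i=1}^n\big(I(X_i;B_i)-I(T_i,M_2;Z_i|X_i,B_i)\big).\label{eq:convsum}
\end{align}

\textbf{Distortion bounds}: The state $S_{j,i}$ is a component of $(B_i,E_i)$. By (\ref{eq:mc2}), no estimate based on $(X^n,Z^n)$ improves on the best estimate based on $(X_i,Z_i)$. Hence $D_j+\delta\ge\frac1n\sum_i\mathbb E[c_j(X_i)]$.

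\textbf{Single-letterization}: Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $(X,B,E,Z)=(X_Q,B_Q,E_Q,Z_Q)$, $T=(T_Q,Q)$, and $V=M_2$. By (\ref{eq:mc1}) and (\ref{eq:mc2}), the joint distribution has the form (\ref{eq:joint}). Since $Q-X-(B,E,Z)$ form a Markov chain, we have $I(X;B|Q)\le I(X;B)$ and $I(Q;Z|X,B)=0$. Thus (\ref{eq:convR2}), (\ref{eq:convsum}), and the distortion bounds give (\ref{eq:outerR2}), (\ref{eq:sum}), and (\ref{eq:dist}), up to terms that vanish with $\delta$.

\textbf{Cardinality bounds}: The support lemma \cite[Lemma 15.4]{CKbook} states that the averages of $m$ continuous functionals of a distribution on a finite set can be preserved by a mixture of at most $m$ distributions. First reduce $T$, preserving $P_{XZ}$, $H(Z|X,B,T,V)$, and $\Delta(V|T)$. Then, for each $t$, reduce $V$, preserving $P_{XZ|T=t}$, $H(Z|X,B,V,T=t)$, and $H(B|V,T=t)-H(E|V,T=t)$. Each step uses $|\mathcal X||\mathcal Z|+1$ functionals. The set of admissible distributions is now compact, so we may let $\delta\to0$ along a convergent subsequence. This proves the proposition.

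In Theorems~\ref{th:main}--\ref{th:input}, the auxiliary variables enter only through terms conditioned on $X$. The same reduction can then be made for each $x$, with $P_{Z|X=x}$ in place of $P_{XZ}$, and it uses $|\mathcal Z|+1$ functionals. For Theorem~\ref{th:main}, the last functional is $H(B|E,V,X=x)$.
\end{IEEEproof}

\end{document}
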